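\documentclass{amsart}
\usepackage{amssymb}

\def\cO{\mathcal O}
\def\bZ{{\mathbb Z}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bF{{\mathbb F}}
\def\bC{{\mathbb C}}
\def\sH{{\mathsf H}}
\def\d{\delta}
\def\Fil{\operatorname{Fil}}
\def\Res{\operatorname{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Arithmetic Euler top modulo all powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Previato constructed an arithmetic analogue of the Euler flow for the rigid body which is linearized mod $p$, and asked whether it can be linearized exactly. We show that it can be linearized mod $p^n$ for every $n$, but not exactly. We also treat algebraically completely integrable systems of any dimension: linearization mod $p^n$ is possible precisely over the ordinary locus, and exact linearization forces the system to be isotrivial.
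\end{abstract}

\maketitle

\section{Introduction}

In the theory of arithmetic differential equations begun in \cite{char}, vector fields are replaced by $p$-derivations $\d$, or equivalently by Frobenius lifts $\phi(b)=b^p+p\d b$. The Lie derivative on $1$-forms is replaced by the operator $\phi^*/p$. This paper determines how far the linearization of an integrable system survives these replacements.

The basic example is the Euler top. Its classical flow is the derivation
\begin{equation}\label{EF}
\partial=(a_2-a_3)x_2x_3\frac{\partial}{\partial x_1}+(a_3-a_1)x_3x_1\frac{\partial}{\partial x_2}+(a_1-a_2)x_1x_2\frac{\partial}{\partial x_3},
\end{equation}
with prime integrals
$$H_1=\sum a_ix_i^2,\qquad H_2=\sum x_i^2.$$
The general level set $E_c=\{H_1=c_1,\ H_2=c_2\}$ is an affine elliptic curve, and the flow preserves its invariant $1$-form $\omega_c$.

Let $p$ be an odd prime and let $A$ be a complete discrete valuation ring with maximal ideal $pA$ and residue field $\bF$ algebraic over $\bF_p$. Let $a_1,a_2,a_3\in A$ be distinct mod $p$. Buium and Previato \cite[Theorems 1.1 and 6.1]{euler} found a $p$-derivation with $\d H_1=\d H_2=0$ such that
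\begin{equation}\label{old}
\frac{\phi_c^*}{p}\omega_c\equiv h_1(c)^{-1}\omega_c \mod p
\end{equation}
on the level sets with $\d c=0$. Here $h_1$ is a Hasse invariant. Their $p$-derivation is defined where $x_1x_2h_1N$ is invertible, $N$ being the equation of the singular level sets. They asked whether \eqref{old} can be made an equality, for a suitable eigenvalue \cite[Remark 6.2]{euler}, and they suggested that integrable systems of higher dimension might have similar analogues.

Two later papers bear on these questions. In \cite{canonical} the same authors proved that, for algebraic $a_i$, large $p$ and a fixed root of unity $c_2$, only finitely many of the level sets above are canonical lifts. So the flow does not extend to the compactified level sets. The question of equality was left open \cite[Remark 2.5]{canonical}. Buium \cite[Theorem 1.2]{lie} obtained a congruence mod $p^2$ for Weierstrass curves with the $2$-torsion removed, assuming $p\geq13$, $p\not\equiv11$ mod $12$, and excluding finitely many $j$-invariants mod $p$. That paper leaves open the moduli $p^n$ with $n\geq3$, and conjectures a mod $p$ version for ordinary abelian schemes.

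Our first result reaches every modulus, on a larger domain. Let $U$ be the open set of $3$-space where $h_1(H_1,H_2)$ is invertible and the vector field \eqref{EF} does not vanish. A hat denotes $p$-adic completion.

\begin{thm}\label{main1}
There is an explicit $p$-adic function $\lambda\equiv h_1^{-1}$ mod $p$ with the following property. For every $n\geq1$, every affine open set of $\widehat U$ carries a $p$-derivation such that $\d H_1=\d H_2=0$ and
$$\frac{\phi_c^*}{p}\omega_c\equiv\lambda(c)\,\omega_c\mod p^n$$
for all $c$ with $\d c=0$ and $h_1(c)$ invertible.
\end{thm}

One cannot pass to the limit in $n$. The next result answers the question of \cite{euler,canonical} in the negative.

\begin{thm}\label{main2}
Let $\d c=0$ and let $N(c)$ be invertible. Some non-empty open set of $\widehat E_c$ has a Frobenius lift for which $\phi^*\omega_c/p$ is a constant multiple of $\omega_c$ if and only if the compactification of $E_c$ is a canonical lift. The number of ratios $(c_1:c_2)$ for which this happens is at most $(5p-1)/2$. It is also bounded by an absolute constant.
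\end{thm}

The same dichotomy holds in every dimension.

\begin{thm}\label{main3}
Consider an algebraically completely integrable system over $A$ whose level sets are open in torsors under abelian schemes. Over the ordinary locus, and only there, it has arithmetic flows which preserve the prime integrals and are linearized mod $p^n$, for every $n$. An exactly linearized flow exists there on an infinite tower of finite \'etale covers. It exists on no finite \'etale cover unless the system is isotrivial.
\end{thm}

The precise statements are Theorems \ref{existence}, \ref{equality} and \ref{general}. In addition, Theorem \ref{degree} shows how the limit fails: the least possible degree of $\d x_i$ mod $p$, for a flow linearized mod $p^n$, is exactly $p^n+2p$.

The main device is to change a Frobenius lift by following the classical flow for a $p$-adically small time. This is the Taylor formula of crystalline theory, and it turns the non-linear problem met in \cite{lie} into the question of whether one $1$-form is exact. For the Euler top we answer that question by a congruence of Dwork type, close to those in \cite{vlasenko,BV}; its case $n=1$ is the computation in \cite{euler}. In higher dimension we use the unit root subcrystal \cite{dwork}. We also use Katz's method of expansion coefficients \cite{internal} and the obstruction class of Deligne and Illusie \cite{DI}. The comparison between the cohomology of a variety and that of its affine formal open sets, of which Lemma \ref{injective} is an elementary instance, is studied in \cite{CD}. The absolute bound in Theorem \ref{main2} comes from a theorem of Pila \cite{pila}, by an argument in the spirit of \cite{scanlon}; it is not effective.

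Sections 2 and 3 describe the geometry and the classical flows. Section 4 collects the arithmetic notions and the standard results that we use. Section 5 constructs $\lambda$. The results are stated in Section 6 and proved in Section 7.

\section{Basic geometric setting}

We keep $p,A,\bF$ as above. Let $k$ be an algebraic closure of $\bF$ and let $W\supset A$ be its ring of Witt vectors. An overline denotes reduction mod $p$.

Let $r\geq0$ and let $S$ be an affine open set of $\bA^r_A=\operatorname{Spec}A[z_1,\dots,z_r]$ with $\overline S\neq\emptyset$. Put $B=\cO(\widehat S)$. Differential forms are always taken relative to the base, and are $p$-adically completed on formal schemes.

\begin{definition}
An \emph{integrable system} over $S$ is a torsor $P\to S$ under an abelian scheme $J$ of relative dimension $g\geq1$, such that $H^0(P,\Omega^1)$ and $H^1(P,\cO)$ are free over $\cO(S)$. We fix a basis of $H^0(P,\Omega^1)$, written as a column $\omega=(\omega_1,\dots,\omega_g)^t$. The system is \emph{isotrivial} if, for an embedding $W\subset\bC$, all complex fibers of $J$ are isomorphic.
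\end{definition}

The functions $z_i$ are the prime integrals, and the phase space is an open set of $P$. Freeness can be arranged by shrinking $S$. The forms $\omega_i$ are closed and are a basis of $\Omega^1$ at every point.

We now recall the Euler top from \cite[Section 2]{euler}. Here $r=2$, and $\bA^3$ maps to $\bA^2$ by $z_i=H_i$. Set
$$\alpha_1=a_2-a_3,\quad \alpha_2=a_3-a_1,\quad \gamma=a_1-a_2,\quad N=\prod_{i=1}^3(z_1-a_iz_2),$$
$$f_1(w)=\alpha_1w+z_1-a_2z_2,\quad f_2(w)=\alpha_2w-z_1+a_1z_2,\quad F(x)=f_1(x^2)f_2(x^2).$$
With $x=x_3$ and $y=\gamma x_1x_2$ we have
\begin{equation}\label{relations}
\gamma x_1^2=f_1(x^2),\qquad \gamma x_2^2=f_2(x^2),\qquad y^2=F(x).
\end{equation}
Let $w_i$ be the root of $f_i$. Then $w_1$, $w_2$, $w_1-w_2$ are unit multiples of $z_1-a_2z_2$, $z_1-a_1z_2$, $z_1-a_3z_2$ respectively.

Off the three coordinate axes the map $\bA^3\to\bA^2$ is smooth, and its relative $1$-forms have the basis
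$$\omega=\frac{dx_1}{\alpha_1x_2x_3}=\frac{dx_2}{\alpha_2x_3x_1}=\frac{dx_3}{\gamma x_1x_2}=\frac{dx}{y}.$$
Where $x_1x_2$ is invertible, $x$ is an \'etale coordinate. The functions $H_i$ and the form $\omega$ are unchanged by a simultaneous cyclic permutation of the $a_i$ and the $x_i$.

Suppose $N$ is invertible on $S$. The level sets then close up to a smooth intersection of two quadrics $P\subset\bP^3_S$, which is an integrable system with $g=1$. Let $\xi_0,\dots,\xi_3$ be the homogeneous coordinates, with $x_i=\xi_i/\xi_0$. The divisor at infinity $D=\{\xi_0=0\}$ lies in the affine open set $V=\{\xi_1\xi_2\xi_3\neq0\}$. By \eqref{relations}, $t=1/x$ is an \'etale coordinate on $V$, and $D=\{t=0\}$ is finite \'etale over $S$. Each $tx_i$ is a unit on $V$.

\section{Classical flows}

Call a $B$-algebra $R$ \emph{framed} if it is the $p$-adic completion of a smooth $B$-algebra and its module $\Omega$ of $1$-forms is given a basis of closed forms $\omega_1,\dots,\omega_g$. The \emph{classical flows} are the dual derivations, defined by
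$$df=\sum_i(\partial_if)\,\omega_i.$$
They commute, because the $\omega_i$ are closed.

The ring of an affine formal scheme \'etale over $\widehat P$ is framed, for any integrable system $P$. For the Euler top, so is the ring of an affine open set of $\widehat{\bA^3}$ which lies over $\widehat S$ and avoids the axes. In that case $\partial_1$ is the derivation \eqref{EF}.

\section{Review of the arithmetic setting}

A Frobenius lift on a $p$-torsion free ring is an endomorphism $\phi$ with $\phi(b)\equiv b^p$ mod $p$. Its $p$-derivation is $\d b=(\phi(b)-b^p)/p$. The rings $A$ and $W$ have unique Frobenius lifts. Let $\sigma$ be the lift on $B$ which extends that of $A$ and sends $z_i$ to $z_i^p$.

\begin{definition}
A \emph{flow} on a $B$-algebra, or on a formal scheme over $B$, is a Frobenius lift $\phi$ compatible with $\sigma$; equivalently, $\d z_i=0$ for all $i$. Following \cite{lie}, we call it \emph{Lie invariant mod $p^n$}, with \emph{eigenvalue} $\Lambda\in M_g(B)$, if
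$$\frac{\phi^*}{p}\omega\equiv\Lambda\omega\mod p^n.$$
We call it \emph{Lie invariant} if equality holds.
\end{definition}

Framed algebras have flows, by smoothness. A flow restricts to open sets and extends uniquely along \'etale maps.

A \emph{Teichm\"uller point} is a point $c\in S(W)$ with $\d c=0$. Each $k$-point of $\overline S$ lifts to exactly one of these. A flow induces a flow $\phi_c$ on the fiber over $c$, where the base ring is now $W$, and Lie invariance passes to this fiber with eigenvalue $\Lambda(c)$. We often use the following \emph{density principle}. If an element of $B$ vanishes mod $p^n$ on a set of Teichm\"uller points whose reductions are Zariski dense, then it lies in $p^nB$. To see this, reduce mod $p$, divide by $p$, and repeat.

We call $P_c$ a \emph{canonical lift} if $\widehat P_c$ has a flow. This is equivalent to $J_c$ being the Serre--Tate canonical lift of an ordinary abelian variety, and it implies that $J_c$ has complex multiplication; see \cite[Appendix]{messing} and \cite[Section 2]{canonical}.

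Let $C$ be the Cartier operator over $k$. For a flow $\phi$ on a smooth formal $W$-scheme and a $1$-form $\eta$, we have
\begin{equation}\label{cartier}
C\big(\overline{\phi^*\eta/p}\big)=\overline\eta,
\end{equation}
as one checks on forms $f\,df'$. An abelian variety over $k$ is ordinary if and only if $C$ is bijective on its global $1$-forms.

Finally, let $P$ be an integrable system and put $\sH=H^1_{dR}(\widehat P/B)$. We use three standard facts.

\smallskip
(a) There is an exact sequence of free $B$-modules
$$0\to\Fil\to\sH\to H^1(\widehat P,\cO)\to0,$$
compatible with base change, and $\Fil$ has basis $\omega$ \cite[2.5]{BBM}.

(b) The module $\sH$ has a $\sigma$-linear endomorphism $\Phi$, horizontal for the Gauss--Manin connection and compatible with specialization at Teichm\"uller points. If an open set $X\subset\widehat P$ has a flow $\phi$, then restriction to $X$ carries $\Phi$ to $\phi^*$ \cite[Section 7]{BO}.

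(c) If the fibers of $\overline J$ are ordinary, then $\omega$ extends to a basis $(\omega,u)$ of $\sH$ such that $\Phi u=\Gamma u$ with $\Gamma\in GL_g(B)$ \cite[Theorem 4.1]{dwork}.

\section{Higher Hasse invariants}

For $n\geq0$ let $F_n=F^{(p^n-1)/2}$, and let $h_n\in A[z_1,z_2]$ be the coefficient of $x^{p^n-1}$ in $F_n$. Thus $h_0=1$, and $h_1$ is the polynomial called $A_{p-1}$ in \cite{euler}. The polynomial $h_n$ is homogeneous of degree $(p^n-1)/2$.

\begin{lemma}\label{hasse}
1) If $N(c)$ is a unit then $C(\overline\omega_c)=\overline h_1(\overline c)^{1/p}\,\overline\omega_c$.

2) The polynomial $\overline h_1$ is non-zero, and it has a zero in $k^2$ at which $\overline N\neq0$.
\end{lemma}

\begin{proof}
We have $\omega=y^{-p}F_1\,dx$ and $\deg F_1=2p-2$. Every term of $F_1\,dx$ other than $h_1x^{p-1}dx$ is exact, and this gives 1.

For 2, put $e=(p-1)/2$ and write $F=\alpha_1\alpha_2(x^2-w_1)(x^2-w_2)$. On the lines $w_1=0$, $w_2=0$ and $w_1=w_2$, the polynomial $h_1$ is a unit multiple of $w_2^e$, $w_1^e$ and $\binom{p-1}{e}w_1^e$ respectively. So $\overline h_1$ is homogeneous of positive degree and its only common zero with $\overline N$ is the origin.
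\end{proof}

In the rest of this section $S=\{h_1\neq0\}$. Extend $\sigma$ to $B[x]$ by $\sigma(x)=x^p$. We have $F_{n+1}\equiv F_1\,\sigma(F_n)$ mod $p$. Since $\deg F_1<2p-1$, it follows that $h_{n+1}\equiv h_1\sigma(h_n)$ mod $p$. So all $h_n$ are units in $B$, and for $n\geq1$ we may set
$$\lambda_n=\frac{\sigma(h_{n-1})}{h_n}\in B^\times,\qquad D_n=\lambda_nF_n-x^{p-1}\sigma(F_{n-1})\in B[x].$$

\begin{lemma}\label{dworklemma}
For each $n\geq1$ there is $T_n\in B[x]$ with $dT_n/dx=D_n$. Moreover $\lambda_{n+1}\equiv\lambda_n$ mod $p^n$.
\end{lemma}

\begin{proof}
A polynomial is a derivative if and only if its coefficient of $x^{j-1}$ lies in $jB$ for every $j\geq1$. The degree of $D_n$ is at most $2p^n-2$, and its coefficient of $x^{p^n-1}$ is zero. So only integers $j$ not divisible by $p^n$ matter, and it suffices to show that $D_n$ is congruent mod $p^{n-1}$ to a derivative. For $n=1$ there is nothing to prove.

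Assume that $T_n$ exists. We have $F_{n+1}=F_nF_1^{p^n}$ and
$$\sigma(F_n)=\sigma(F_{n-1})\,\sigma(F_1)^{p^{n-1}}\equiv\sigma(F_{n-1})F_1^{p^n}\mod p^n.$$
Therefore
$$\lambda_nF_{n+1}-x^{p-1}\sigma(F_n)\equiv F_1^{p^n}D_n\equiv\frac{d}{dx}\big(F_1^{p^n}T_n\big)\mod p^n.$$
The coefficient of $x^{p^{n+1}-1}$ gives $\lambda_nh_{n+1}\equiv\sigma(h_n)$, that is, $\lambda_n\equiv\lambda_{n+1}$ mod $p^n$. So the left side is congruent to $D_{n+1}$ mod $p^n$, and $T_{n+1}$ exists.
\end{proof}

We define
$$\lambda=\lim_{n\to\infty}\lambda_n\in B^\times.$$
Then $\lambda\equiv\lambda_n$ mod $p^n$. In particular $\lambda\equiv h_1^{-1}$ mod $p$.

\section{Statement of the main results}

The first three theorems concern the Euler top. Recall that $U\subset\bA^3$ is the open set where $h_1(H_1,H_2)$ and at least two of the $x_i$ are invertible.

\begin{thm}\label{existence}
Let $X$ be an affine open set of $\widehat U$ and let $n\geq1$.

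1) There is a flow on $X$ which is Lie invariant mod $p^n$ with eigenvalue $\lambda$.

2) The $p$-derivations of such flows, taken mod $p^n$, form a principal homogeneous space for the group
$$\{K\in\cO(X)/p^n\cO(X);\ \partial K=0\}$$
of prime integrals mod $p^n$ of the classical Euler flow.
\end{thm}

For $n=1$ and $X=\{x_1x_2Nh_1\neq0\}$ this gives the two main theorems of \cite{euler}. One may now take $X=\{Nh_1\neq0\}$, which contains whole level sets. One may also let $X$ meet the singular level sets.

\begin{thm}\label{equality}
Let $c$ be a Teichm\"uller point with $N(c)\in W^\times$, and let $Y$ be a non-empty affine formal scheme \'etale over $\widehat P_c$.

1) If a flow on $Y$ is Lie invariant mod $p^n$ with eigenvalue $\ell\in W$, then $h_1(c)\in W^\times$ and $\ell\equiv\lambda(c)$ mod $p^n$.

2) There is a Lie invariant flow on $Y$ if and only if $P_c$ is a canonical lift.

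3) As $c$ varies, the number of ratios $(c_1:c_2)$ for which $P_c$ is a canonical lift is at most $\min\{(5p-1)/2,\ \nu\}$. Here $\nu$ is a constant independent of $p$, $A$ and the $a_i$.
\end{thm}

So no non-empty open set of $\widehat{\bA^3}$ has a Lie invariant flow, whatever the eigenvalue. If $\bF$ is infinite, equality already fails at some $c\in A^2$ with $\d c=0$ above any non-empty Zariski open set of the plane mod $p$.

\begin{remark}
The set $\widehat U$ cannot in general be enlarged. Off the axes, consider a flow which is Lie invariant mod $p$ on the general Teichm\"uller fiber. By assertion 1 above, the function $(\phi^*\omega/p)/\omega$ is an inverse of $h_1(H_1,H_2)$ mod $p$.

If $a_3$ is a unit, there is no flow at all on an open set meeting the $x_3$-axis. Indeed, let $Q=H_1-a_3H_2$, a quadratic form in $x_1,x_2$. Modulo the ideal $(p^2)+(x_1,x_2)^3$, a flow would give
$$0\equiv\phi(Q)=(a_3H_2+Q)^p-\phi(a_3)H_2^p\equiv pH_2^{p-1}\big(a_3^{p-1}Q-\d(a_3)H_2\big).$$
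At the generic point of the axis this forces first $\d a_3\equiv0$ and then $a_3\equiv0$ mod $p$. The other axes behave in the same way. So when $a_1a_2a_3$ is a unit, Theorem \ref{existence} covers every affine open set that could carry such flows.
\end{remark}

Next let $S=\{Nh_1\neq0\}$ and let $M\subset\bA^3$ be its inverse image. The \emph{degree} of an element of $\cO(\overline M)$ is the least degree of a polynomial in $\overline B[x_1,x_2,x_3]$ representing it.

\begin{thm}\label{degree}
If a flow on $\widehat M$ is Lie invariant mod $p^n$, then each $\overline{\d x_i}$ has degree at least $p^n+2p$. For every $n\geq1$ there is such a flow for which all three degrees equal $p^n+2p$.
\end{thm}

The last theorem concerns an arbitrary integrable system.

\begin{thm}\label{general}
Let $P\to S$ be an integrable system.

1) Let $c$ be a Teichm\"uller point and let $Y$ be a non-empty affine formal scheme \'etale over $\widehat P_c$. If a flow on $Y$ is Lie invariant mod $p^n$ with $n\geq1$, then $\overline J_c$ is ordinary. The eigenvalue is then invertible, and its class mod $p^n$ does not depend on $Y$ or on the flow.

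2) Such a $Y$ has a Lie invariant flow if and only if $P_c$ is a canonical lift.

3) Assume that the fibers of $\overline J$ are ordinary. There is $\Lambda\in GL_g(B)$ such that, for every $n\geq1$, every affine open set $X\subset\widehat P$ has a flow which is Lie invariant mod $p^n$ with eigenvalue $\Lambda$.

4) In the situation of 3, there is a tower $\cO(X)=R_0\subset R_1\subset\cdots$ of finite \'etale extensions, each of degree $p^g$, such that the $p$-adic completion of $\bigcup R_j$ has a Lie invariant flow with eigenvalue $\Lambda$.

5) Assume that $P$ is not isotrivial. Then the points $\overline c$ for which $P_c$ is a canonical lift are not Zariski dense in $\overline S$. Consequently no non-empty formal scheme \'etale over $\widehat P$ has a Lie invariant flow.
\end{thm}

\begin{remark}
The proof of assertion 3 works for any perfect residue field and any Frobenius lift $\sigma$ on $B$. Taking $r=0$, it proves the conjecture on ordinary abelian schemes stated in the introduction of \cite{lie}, modulo every power of $p$. It also removes the restrictions in \cite[Theorem 1.2]{lie}, apart from ordinarity, which is necessary.
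\end{remark}

\section{Proof of the main results}

We first describe all flows on a framed algebra. Then we prove Theorem \ref{general}, and finally we return to the Euler top.

Let $R$ be framed. For a flow $\phi$ and a column $K\in R^g$ define
$$\phi_K(f)=\sum_{I\in\bZ_{\geq0}^g}\frac{(pK)^I}{I!}\,\phi(\partial^If).$$
The series converges because $p$ is odd.

\begin{lemma}\label{action}
The rule $(\phi,K)\mapsto\phi_K$ is a simply transitive action of $R^g$ on the set of flows. We have $\phi_K\equiv\phi$ mod $p^{n+1}$ if and only if $K\equiv0$ mod $p^n$, and
\begin{equation}\label{shift}
\frac{\phi_K^*}{p}\omega=\frac{\phi^*}{p}\omega+dK.
\end{equation}
\end{lemma}

\begin{proof}
The $\partial_i$ commute and kill $B$. So the Leibniz rule shows that $\phi_K$ is a flow, and the binomial theorem gives $(\phi_K)_L=\phi_{K+L}$. For $j\geq1$ and $L\in R^g$ we have
$$\phi_{p^{j-1}L}\equiv\phi+p^j\sum_iL_i\,\phi\circ\partial_i\mod p^{j+1}.$$
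If a flow $\psi$ is congruent to $\phi$ mod $p^j$, then $(\psi-\phi)/p^j$ is a derivation $R\to\overline R$ along Frobenius which kills $B$. Hence it equals $\sum L_i\,\phi\circ\partial_i$ for a unique $L$ mod $p$. Successive approximation now gives transitivity. The uniqueness of $L$ gives the claim about congruences, and hence freeness.

Differentiating the series for $\phi_K(f)$, we get
$$d(\phi_Kf)=\sum_i\phi_K(\partial_if)\,(\phi^*\omega_i+p\,dK_i).$$
We also have $d(\phi_Kf)=\sum_i\phi_K(\partial_if)\,\phi_K^*\omega_i$. The forms $df$ generate $\Omega$, so \eqref{shift} follows.
\end{proof}

The same proof applies to the completion of a union of finite \'etale extensions of $R$. By \eqref{shift}, a flow which is Lie invariant mod $p^n$ with eigenvalue $\Lambda$ exists if and only if
\begin{equation}\label{criterion}
\frac{\phi^*}{p}\omega-\Lambda\omega\in(dR+p^n\Omega)^g
\end{equation}
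for one flow $\phi$, or equivalently for all.

Now let $P$ be an integrable system. Cover $\widehat P$ by affine open sets $V_\alpha$ with flows $\phi_\alpha$, and write $\phi_\beta=(\phi_\alpha)_{K_{\alpha\beta}}$ on the overlaps. By Lemma \ref{action}, the family $(\phi_\alpha^*\omega/p,\ K_{\alpha\beta})$ is a \v Cech--de Rham cocycle, and its class
$$\kappa\in\sH^g$$
is independent of the choices. On an affine open set with a flow $\phi$, the class $\kappa$ restricts to that of $\phi^*\omega/p$. Let $o(P)\in H^1(\widehat P,\cO)^g$ be the image of $\kappa$, that is, the class of $(K_{\alpha\beta})$. It vanishes exactly when the $\phi_\alpha$ can be changed so as to glue to a flow on $\widehat P$. The same constructions apply to each Teichm\"uller fiber.

\begin{lemma}\label{injective}
Let $c$ be a Teichm\"uller point and let $Y$ be a non-empty affine formal scheme \'etale over $\widehat P_c$. Then $H^1_{dR}(\widehat P_c/W)\to H^1_{dR}(Y/W)$ is injective.
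\end{lemma}

\begin{proof}
After shrinking, $Y$ is finite \'etale of positive degree over an affine open set of $\widehat P_c$. The source of our map is torsion free, so by taking traces we may assume that $Y$ is itself open in $\widehat P_c$.

Suppose the class of a cocycle $(\eta_\alpha,f_{\alpha\beta})$ dies on $Y$. Then there are $f_\alpha\in\cO(V_\alpha\cap Y)$ with $df_\alpha=\eta_\alpha$ and $f_\beta-f_\alpha=f_{\alpha\beta}$. So it is enough to prove the following claim: if $f\in\cO(V_\alpha\cap Y)$ and $df$ extends to $V_\alpha$, then $f$ extends to $V_\alpha$.

Let $Z$ be a divisorial component of $\overline V_\alpha\setminus\overline Y$. Take a smooth closed point of $Z$ lying on no other component, and formal coordinates $t_1,\dots,t_g$ over $W$ at this point such that $Z$ is given by $t_1=0$ mod $p$. In the $p$-adic completion of $W[[t_1,\dots,t_g]][1/t_1]$ write
$$f=\sum_{j\in\bZ}b_jt_1^j,\qquad b_j\in W[[t_2,\dots,t_g]].$$
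Since $df$ is regular, $jb_j=0$ for $j<0$, and so $b_j=0$ for $j<0$. Thus $\overline f$ has no pole along any $Z$, and it is regular on $\overline V_\alpha$. Write $f=f'+pf''$ with $f'\in\cO(V_\alpha)$. Restriction of forms to $\overline V_\alpha\cap\overline Y$ is injective, so $df''$ again extends to $V_\alpha$. Repeating the argument and summing the resulting $p$-adic series proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
1) Let $\Lambda$ be the eigenvalue. By \eqref{cartier} we have $\overline\omega=C(\overline\Lambda\,\overline\omega)$. So $\Lambda$ is invertible and $C$ is bijective on global $1$-forms, which means that $\overline J_c$ is ordinary.

To compare two flows, pass to the fiber product of their domains over $\widehat P_c$. Shrink it so that it has \'etale coordinates $t_1,\dots,t_g$ vanishing at a $W$-point. Let $e_m\in M_g(W)$ be the matrix whose $(i,j)$ entry is the coefficient of $t_j^{m-1}dt_j$ in the expansion of $\omega_i$. Then $e_1$ is invertible. Apply \eqref{criterion} to the flow with $t_j\mapsto t_j^p$. In an exact form, the coefficient of $t_j^{p^s-1}dt_j$ is divisible by $p^s$. Hence
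$$\phi(e_{p^{s-1}})\equiv\Lambda e_{p^s}\mod p^s\qquad(1\leq s\leq n).$$
By induction these $e_{p^s}$ are invertible. So $\Lambda\equiv\phi(e_{p^{n-1}})e_{p^n}^{-1}$ mod $p^n$, and the right side does not involve the given flow.

\smallskip
2) Suppose $Y$ has a Lie invariant flow with eigenvalue $\Lambda$. Shrink $Y$ so that it maps to an affine open set of $\widehat P_c$. By \eqref{shift}, the class $\kappa-\Lambda\omega$ dies on $Y$. By Lemma \ref{injective}, $\kappa=\Lambda\omega$. So $o(P_c)=0$ and $P_c$ is a canonical lift. Conversely, if $\phi$ is a flow on $\widehat P_c$, then the entries of $\phi^*\omega/p$ are global $1$-forms. So $\phi$ is Lie invariant, and it extends to $Y$.

\smallskip
3) With $u$ and $\Gamma$ as in (c), write $\kappa=\Lambda\omega+\Xi u$ with $\Lambda,\Xi\in M_g(B)$. Let $R=\cO(X)$, choose a flow $\phi$ on $R$, and represent $u$ on $X$ by a column $\eta$ of closed forms. By (b) there are $K,f\in R^g$ such that
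\begin{equation}\label{unitroot}
\frac{\phi^*}{p}\omega=\Lambda\omega+\Xi\eta+dK,\qquad \phi^*\eta=\Gamma\eta+df.
\end{equation}
The map $\phi^*$ sends $dR+p^j\Omega$ into $dR+p^{j+1}\Omega$. Since $\eta=\Gamma^{-1}\phi^*\eta-d(\Gamma^{-1}f)$, induction shows that $\eta\in(dR+p^n\Omega)^g$ for every $n$. So \eqref{criterion} holds for every $n$. The matrix $\Lambda$ is invertible by assertion 1, applied at all Teichm\"uller points.

\smallskip
4) Put $f^{(0)}=f$. Given $R_j$ and $f^{(j)}\in R_j^g$, form $R_{j+1}$ by adjoining a column $v^{(j)}=(v_1,\dots,v_g)^t$ subject to
$$(v_1^p,\dots,v_g^p)^t-\Gamma v^{(j)}=f^{(j)}.$$
This extension is free of rank $p^g$. It is \'etale because the Jacobian matrix is $-\Gamma$ mod $p$. So $\phi$ extends to it. Putting $f^{(j+1)}=-\d v^{(j)}$, we get
$$\phi(v^{(j)})-\Gamma v^{(j)}=f^{(j)}-pf^{(j+1)}.$$
In the completion of $\bigcup R_j$, the sum $v=\sum p^jv^{(j)}$ therefore satisfies $\phi(v)=\Gamma v+f$. By \eqref{unitroot}, $\phi^*(\eta-dv)=\Gamma(\eta-dv)$. As $\phi^*$ is divisible by $p$ on $1$-forms and $\Gamma$ is invertible, $\eta=dv$. By \eqref{shift} and \eqref{unitroot}, the flow $\phi_{-K-\Xi v}$ is Lie invariant with eigenvalue $\Lambda$.

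\smallskip
5) We may assume $A=W$. Suppose that the canonical lifts are dense; we show that $P$ is isotrivial. At a canonical lift, $\Phi$ preserves $\Fil$ by (b). By the density principle, $\Phi(\Fil)\subset\Fil$ over $B$.

Fix a canonical lift $P_c$ such that all $c_i$ are units. By assertion 1 and (c), the fiber $\sH_c$ has a basis $(\omega_c,u_c)$ with
$$\Phi\omega_c=p\Lambda\omega_c,\qquad \Phi u_c=\Gamma u_c,\qquad \Lambda,\Gamma\in GL_g(W).$$
Let $L=W[1/p]$ and $s_i=\log(z_i/c_i)$. Expansion at $c$ maps $B$ to $L[[s]]=L[[s_1,\dots,s_r]]$, and $\sigma(s_i)=ps_i$. Extend $\omega_c,u_c$ to horizontal sections of $\sH\otimes L[[s]]$. Since $\Phi$ is horizontal, the two formulas above remain valid. The module $\Fil\otimes L[[s]]$ has a unique basis of the form
$$\omega_c+\tau(s)u_c,\qquad \tau(s)=\sum_I\tau_Is^I,\quad \tau_I\in M_g(L).$$
Its stability under $\Phi$ says that $p^{|I|}\phi(\tau_I)\Gamma=p\Lambda\tau_I$ for all $I$. Comparing the least valuations of the entries on the two sides, we find $\tau_I=0$ unless $|I|=1$. So $\tau$ is linear in $s$.

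Embed $L$ in $\bC$. The Gauss--Manin connection is algebraic, so $\tau$ becomes the Taylor series at $c$ of the complex period map, viewed in the Grassmannian of $\sH_c\otimes\bC$. Let
$$G=\{s\in\bC^r;\ (c_1e^{s_1},\dots,c_re^{s_r})\in S(\bC)\}.$$
This is the complement of a proper analytic subset of $\bC^r$, so it is connected. By analytic continuation, the period map on the universal cover of $G$ sends a point above $s$ to the span of $\omega_c+\tau(s)u_c$. In particular it is single valued on $G$. Since $S$ is regular, $J$ has a polarization \cite[XI.1.4]{raynaud}. So the period map takes values in Siegel space, which is isomorphic to a bounded domain. By the Riemann extension theorem and Liouville's theorem it is constant. Hence $P$ is isotrivial.

For the last claim, a non-empty formal scheme \'etale over $\widehat P$ has non-empty open image in $\overline S$. If it had a Lie invariant flow, then by assertion 2 all Teichm\"uller fibers above that image would be canonical lifts.
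\end{proof}

From now on we work with the Euler top.

\begin{proof}[Proof of Theorem \ref{existence}]
First consider the open set of $\widehat U$ where $x_1x_2$ is invertible. It is \'etale over the $x$-line, so it has a flow $\phi_0$ with $\phi_0(x)=x^p$. We have $\phi_0(y)^2=\sigma(F)$ and $\phi_0(y)^{p^{n-1}}\equiv y^{p^n}$ mod $p^n$. Hence
$$\frac{\phi_0^*}{p}\omega=\frac{x^{p-1}\sigma(F_{n-1})\,dx}{\phi_0(y)^{p^{n-1}}}\equiv\frac{x^{p-1}\sigma(F_{n-1})\,dx}{y^{p^n}}\mod p^n,\qquad \omega=\frac{F_n\,dx}{y^{p^n}}.$$
By Lemma \ref{dworklemma},
$$\lambda\omega-\frac{\phi_0^*}{p}\omega\equiv\frac{D_n\,dx}{y^{p^n}}\equiv d\left(\frac{T_n(x)}{y^{p^n}}\right)\mod p^n.$$
So $(\phi_0)_K$, with $K=T_n(x)/y^{p^n}$, is Lie invariant mod $p^n$ with eigenvalue $\lambda$.

Permuting the indices cyclically gives flows on the open sets where $x_2x_3$ or $x_3x_1$ is invertible. These are built from permuted versions of $h_1$ and $\lambda$. By Lemma \ref{hasse} the permuted $h_1$ is congruent to $h_1$ mod $p$, so the ring $B$ is unchanged. By assertion 1 of Theorem \ref{general} and the density principle, the permuted $\lambda$ equals $\lambda$.

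Now let $R=\cO(X)$ and choose any flow $\phi$ on $R$. Let $R'$ be the subring of $R/p^nR$ generated by the $p^n$-th powers. The map $d$ is $R'$-linear mod $p^n$, so $\Omega/(dR+p^n\Omega)$ is an $R'$-module. Passing to the open set where $f\in R$ is invertible localizes this module at $f^{p^n}$. By \eqref{criterion} and the above, the class of $\phi^*\omega/p-\lambda\omega$ dies in the localizations at the three elements $(x_ix_j)^{p^n}$, $i<j$.

These elements generate the unit ideal of $R'$. Indeed, if $\sum b_{ij}x_ix_j=1$ in $R$, then $\sum b_{ij}^{p^n}(x_ix_j)^{p^n}$ is $1$ plus a nilpotent element of $R'$. So the class is zero, and \eqref{criterion} holds on $X$. This proves assertion 1. Assertion 2 follows from Lemma \ref{action}, since $dK=(\partial K)\omega$.
\end{proof}

To count canonical lifts we compute the obstruction $o(P_c)$ mod $p$.

\begin{lemma}\label{theta}
There is a non-zero homogeneous polynomial $\Theta\in\bF[z_1,z_2]$ of degree $(5p-1)/2$ with the following property. For a Teichm\"uller point $c$ with $N(c)\in W^\times$, the class $o(P_c)$ is zero mod $p$ if and only if $\Theta(\overline c)=0$.
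\end{lemma}

\begin{proof}
Put $m=(p+1)/2$. Extend $\sigma$ by $\sigma(w)=w^p$, and let $q_i=(\sigma(f_i)-f_i^p)/p$. This is a form of degree $p$ in $z_1,z_2,w$. Working mod $p$, define
$$\mu=\sum_{i=1}^2\alpha_i^{-p}\Res_{w=w_i}\frac{q_i\,dw}{(wf_1f_2)^m}\in\bF(z_1,z_2).$$
It is homogeneous of degree $p+1-3m=-m$. Up to a constant factor, the first residue is the coefficient of $v^{m-1}$ in
$$q_1(w_1+v)\,(w_1+v)^{-m}(w_1-w_2+v)^{-m}.$$
So its denominator divides $(w_1(w_1-w_2))^{p}$, because $2m-1=p$. The second residue is similar. Hence $\Theta=\overline N^p\mu$ is a homogeneous polynomial of degree $3p-m=(5p-1)/2$, or is zero.

Cover $\widehat P_c$ by three affine open sets. Let $V_3=\{\xi_1\xi_2\neq0\}$. It is \'etale over $\bP^1$ by $x$, so it has a flow $\phi_3$ with $\phi_3(x)=x^p$. Let $V_1$ and $V_2$ be the open sets of $\widehat E_c$ where $x_2x_3$ and $x_3x_1$ are invertible. For $i=1,2$ let $\phi_i$ be the flow on $V_i$ with $\phi_i(x_i)=x_i^p$, and write $\phi_i=(\phi_3)_{K_i}$ on $V_i\cap V_3$. By Serre duality, $o(P_c)$ is zero mod $p$ if and only if
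\begin{equation}\label{residues}
\sum_{i=1}^2\ \sum_{x_i=0}\Res\,(\overline K_i\,\overline\omega)=0.
\end{equation}

Since $\partial x=y$, we have $\phi_i(x)\equiv x^p+pK_iy^p$ mod $p^2$. Applying $\phi_i$ to $\gamma x_i^2=f_i(w)$, where $w=x^2$, we get
$$\d(\gamma)\,x_i^{2p}\equiv q_i+2\alpha_i^px^py^pK_i\mod p.$$
Near $x_i=0$ the functions $x$ and $y/x_i$ are units. So, up to a regular form,
$$\overline K_i\,\overline\omega=-\frac{q_i\,dx}{2\alpha_i^px^py^{p+1}}=-\frac{q_i\,dw}{4\alpha_i^p(wf_1f_2)^m}.$$
There are four points with $x_i=0$, each ramified with index $2$ over $w=w_i$. Thus the left side of \eqref{residues} equals $-2\mu(\overline c)$. This proves the stated equivalence.

It remains to show that $\Theta\neq0$. By Lemma \ref{hasse}, choose $c$ with $N(c)$ a unit and $h_1(c)\equiv0$ mod $p$. Then $C(\overline\omega_c)=0$. If $o(P_c)$ were zero mod $p$, the local flows could be changed so as to agree mod $p^2$. The forms $\phi_i^*\omega_c/p$ would then glue mod $p$ to a constant multiple of $\overline\omega_c$. This contradicts \eqref{cartier}. So $\Theta(\overline c)\neq0$.
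\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Assertions 1 and 2 follow from assertions 1 and 2 of Theorem \ref{general}, together with Lemma \ref{hasse} and Theorem \ref{existence}.

The ratio $(c_1:c_2)$ of a Teichm\"uller point is determined by its reduction. So Lemma \ref{theta} gives the bound $(5p-1)/2$.

For the absolute bound, let $Y(2)=\bP^1\setminus\{0,1,\infty\}$ be the Legendre modular curve over $\bC$. We use the following case of \cite[Theorem 1.1]{pila}. A closed subvariety of ${\mathbb G}_m^4\times Y(2)^4$ contains only finitely many maximal special subvarieties. Each special subvariety is a product $Z_1\times Z_2$ with $Z_1\subset{\mathbb G}_m^4$ and $Z_2\subset Y(2)^4$. The special points are the pairs $(\zeta,\ell)$ in which the $\zeta_j$ are roots of unity and the $\ell_j$ are CM points.

Apply this to the hypersurface $\operatorname{cr}(\zeta)=\operatorname{cr}(\ell)$, where $\operatorname{cr}$ is the cross ratio and denominators are cleared. Consider only quadruples with distinct entries. If $(\zeta,\ell)$ and $(\zeta',\ell')$ lie in one product $Z_1\times Z_2$ contained in the hypersurface, then so does $(\zeta',\ell)$. Hence $\operatorname{cr}(\zeta')=\operatorname{cr}(\ell)=\operatorname{cr}(\zeta)$. So at special points of the hypersurface, $\operatorname{cr}(\zeta)$ lies in a fixed finite set $\Sigma\subset\bC$.

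Now embed $W$ in $\bC$. Suppose that $P_c$ is a canonical lift and $c_1c_2\neq0$. Then $\zeta=c_1/c_2$ is a root of unity. The functions $w=x^2$ and $v=xy$ give a non-constant map from $P_c$ to the elliptic curve
$$v^2=\alpha_1\alpha_2\,w(w-w_1)(w-w_2),$$
which therefore has complex multiplication. Its Legendre parameter is
$$\ell=\frac{w_1}{w_2}=-\frac{\alpha_2(\zeta-a_2)}{\alpha_1(\zeta-a_1)}.$$
This is a M\"obius function of $\zeta$, so it preserves cross ratios. Thus any four distinct such ratios $\zeta$ have cross ratio in $\Sigma$. Fixing three of them, we see that there are at most $|\Sigma|+3$ in all. Allowing for the ratios $0$ and $\infty$, we may take $\nu=|\Sigma|+5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
The family $\overline P$ is a complete intersection in $\bP^3$ over the affine base $\overline S$. So polynomials of degree at most $j$ map onto $H^0(\overline P,\cO(jD))$. The degree of a non-zero function is therefore its pole order along $D$.

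Let $\phi_\infty$ be the flow on $\widehat V$ with $\phi_\infty(t)=t^p$, and let $\d_\infty$ be its $p$-derivation. Let $\phi$ be a flow on $\widehat M$ which is Lie invariant mod $p^n$. Write $\phi=(\phi_\infty)_K$ on $\widehat M\cap\widehat V$. By \eqref{shift}, $dK$ is congruent mod $p^n$ to a form regular on $\widehat V$. Expand $K$ mod $p^n$ along $D$:
$$K=\sum_j b_jt^j,\qquad b_j\in\cO(D)/p^n\cO(D).$$
Then $jb_j=0$ for $j<0$. So the pole order $e$ of $\overline K$ along $D$ is a multiple of $p^n$.

We claim that $e>0$. Choose a Teichm\"uller point $c$ of $S$ with $\Theta(\overline c)\neq0$. On the fiber over $c$, the function $\overline K$ is a cocycle for the cover by $M$ and $V$, and it represents $o(P_c)$ mod $p$ up to sign. This class is non-zero by Lemma \ref{theta}. So $\overline K$ is not regular on $\overline V$, and $e\geq p^n$.

We have
$$\d x_i\equiv\d_\infty x_i+K(\partial x_i)^p\mod p.$$
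Here $\d_\infty x_i=t^{-p}\d_\infty(tx_i)$ has pole order at most $p$, while $t^2\partial x_i$ is a unit on $V$. So $\overline{\d x_i}$ has degree exactly $e+2p$. This proves the lower bound.

For the upper bound, start with a flow given by Theorem \ref{existence}. Suppose that $e=jp^n$ with $j\geq2$. Since $\overline D$ is \'etale over $\overline S$, its ring is spanned over $\overline B$ by $p^n$-th powers. So we can write
$$\overline b_{-e}=\sum_l\overline\beta_l\,\theta_l^{p^n},\qquad \beta_l\in B,\quad\theta_l\in\cO(\overline D).$$
Since $H^1(\overline P,\cO((j-1)D))=0$, there are $Q_l\in\cO(\widehat M)$ whose reductions have expansions $\theta_lt^{-j}+\text{(higher terms)}$. Put $K'=\sum\beta_lQ_l^{p^n}$. Then $dK'\equiv0$ mod $p^n$, so $\phi_{-K'}$ is again Lie invariant mod $p^n$. For this flow $K$ is replaced by $K-K'$, whose reduction has smaller pole order. After finitely many steps we reach $e=p^n$.
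\end{proof}

\end{document}
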